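\documentclass[aps,pre,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Blowup time statistics of general one-species reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stochastic population that grows faster than exponentially can become infinite at a finite random time $T$. The distribution $\mathcal P(T)$ is known for the solvable reaction $2A\to3A$. We determine its short-time tail, including the complete pre-exponential factor, for explosive one-species mass-action networks with arbitrary birth and death reactions, and prove that the relative error vanishes as $T\to0$. The prefactor is a power of $T$ if and only if the largest jump of the network belongs to a reaction of the highest order, and we then find it in closed form. Otherwise it has an essential singularity of its own. For example, adding $A\to3A$ to $2A\to3A$, at any positive rate, multiplies the tail by a factor whose logarithm grows like $T^{-2/3}$. We also prove that fast blowups concentrate on one trajectory and that the long-time tail is purely exponential.
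\end{abstract}

\maketitle

\section{Introduction}

Faster-than-exponential growth ending in a singularity has been proposed as a description of the human population \cite{JS}. When individuals are discrete, the time of the singularity fluctuates. Meerson \cite{M} found its distribution for the reaction $2A\to3A$. For two initial particles and a unit rate constant, the long-time tail is exponential, and
\begin{equation}\label{known}
\mathcal P(T)\simeq\sqrt2\,(\pi/T)^{7/2}e^{-\pi^2/2T},\qquad T\to0 .
\end{equation}
He also obtained the optimal trajectory of a fast blowup in the WKB approximation.

The closest later work is by Degany, Assaf and Meerson \cite{DAM}. They recovered Eq.~\eqref{known}, and the tails of two extinction problems, by matching a WKB solution in Laplace space to an inner solution. (Brownian analogs are treated in Refs.~\cite{KM,Mb}.) Their calculation is formal and is verified against exact solutions. Each of their three models has a single jump size, so the first-passage time is a sum of independent exponential variables. Sharp lower tails of sums of independent positive variables are a classical subject \cite{Lif}. This representation is lost when several jump sizes compete.

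Here we consider any finite set of reactions $iA\to(i+j)A$, $j\ne0$, with rates $\lambda_{ij}\binom ni$. The population $n(t)$ starts from $m$ and has the generator
\begin{equation}
Lf(n)=\sum_jw_j(n)[f(n+j)-f(n)],\qquad w_j(n)=\sum_i\lambda_{ij}\binom ni .
\end{equation}
Sums over $j$ run over the jumps present in the network. Let $k_j$ and $c_j$ be the degree and the leading coefficient of $w_j$. Three integers govern the results: the highest reaction order $k$, the largest jump $r$, and the largest jump $\ell$ among the reactions of order $k$. We write $w_j=a_jn^k+b_jn^{k-1}+\dots$ and define
\begin{equation}
h(p)=\sum_ja_j(e^{jp}-1),\qquad g(p)=\sum_jb_j(e^{jp}-1),
\end{equation}
together with $v=h'(0)$, $D=h''(0)/2$ and $\beta=g'(0)/D$. We treat two cases:
\begin{equation}\label{cases}
\text{drift case: } v>0,\ k\ge2;\qquad\quad
\text{balanced case: } v=0,\ \beta>1,\ k\ge3 .
\end{equation}
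Xu, Hansen and Wiuf \cite{XHW} proved that an irreducible chain of this type, with jumps of both signs and possibly with absorbing states, can explode if and only if one of these conditions holds. Without negative jumps $v$ is positive, and blowup requires $k\ge2$.

In both cases $h$ is increasing and convex for $p\ge0$, and the following quantities are finite:
\begin{equation}\label{IN}
I=\int_0^\infty\frac{dp}{h(p)^{1/k}},\qquad N=\left(\frac{I}{kT}\right)^{1/(k-1)} .
\end{equation}
We show that the short-time tail equals $e^{-(1-1/k)IN}$ times a prefactor. Our main result, Eqs.~\eqref{Pimain} and \eqref{main}, determines this prefactor for all the networks \eqref{cases}. It reduces to the explicit power law \eqref{closed} when $r=\ell$. When $r>\ell$ it grows faster than any power of $1/T$, see Eq.~\eqref{anom}.

Section~\ref{stats} contains the proofs, three examples and the optimal trajectory. Section~\ref{disc} interprets the results and describes their limits.

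\section{Blowup time in a general network}\label{stats}

Let $\mathcal T$ be the blowup time, with $\mathcal T=\infty$ if there is no blowup. Its density $\mathcal P_m(T)$ integrates to the blowup probability. The transform $\Pi(s,n)=\mathbb E_ne^{-s\mathcal T}$ obeys the backward equation
\begin{equation}\label{back}
\sum_jw_j(n)\Pi(s,n+j)=G(n)\Pi(s,n),\qquad G=s+W,\quad W=\sum_jw_j .
\end{equation}
The mean-field growth rate is $F=\sum_jjw_j$. We fix a number $x_0\ge k$ such that $F>0$ on $[x_0,\infty)$. All the $w_j$ are positive there as well.

The sign $\simeq$ always means that the ratio tends to $1$. The positive constants $C$ and $c$ may change from line to line. They do not depend on $s$, on $n$, or on the cutoffs $M$ and $Y$ introduced below.

\subsection{Large populations and long-time tail}

We begin with the behavior at infinity, using a standard Lyapunov function \cite{MP,XHW}. Take $0<\epsilon<1$, with $\epsilon<\beta-1$ in the balanced case. At large $n$,
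\[
Ln^{-\epsilon}\simeq-\epsilon v\,n^{k-1-\epsilon}\quad\text{(drift)},\qquad
Ln^{-\epsilon}\simeq-\epsilon D(\beta-1-\epsilon)\,n^{k-2-\epsilon}\quad\text{(balanced)}.
\]
Thus $Ln^{-\epsilon}\le-c(1+n^{k-3})$ above some fixed level. Let $\tau$ be the first time the process is below that level. Dynkin's formula, applied up to the passage above a level that is then sent to infinity, gives
\begin{equation}\label{lyap}
\mathbb P_n(\tau<\mathcal T)+\mathbb E_n\int_0^{\min(\tau,\mathcal T)}[1+n(t)^{k-3}]\,dt\le Cn^{-\epsilon}.
\end{equation}
Hence $\mathcal T\to0$ in probability as $n\to\infty$, and $\Pi(s,\infty)=1$.

In the balanced case we need an estimate that is uniform in $s$. Put
\begin{equation}
\nu=\frac{\beta-1}{k-2},\qquad y(n)=\frac{2\sqrt{s/D}}{k-2}\,n^{1-k/2},\qquad
u(y)=\frac{2}{\Gamma(\nu)}\Big(\frac y2\Big)^{\nu}K_\nu(y),
\end{equation}
where $K_\nu$ is the modified Bessel function. Then $u(0)=1$, and
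\begin{equation}\label{ularge}
u(y)\simeq\frac{\sqrt\pi}{\Gamma(\nu)}\Big(\frac y2\Big)^{\nu-1/2}e^{-y},\qquad y\to\infty .
\end{equation}
As a function of $n$, $u$ solves $Dn^k(\partial_n^2u+\beta n^{-1}\partial_nu)=su$. The functions $(y\partial_y)^au$ are bounded, so $|\partial_n^au|\le Cn^{-a}$ for $a\le3$. Taylor's formula then yields $|Lu-su|\le Cn^{k-3}$. We apply Dynkin's formula to $e^{-st}u$ up to the time $\min(\tau,\mathcal T)$ and bound both error terms by Eq.~\eqref{lyap}. This gives
\begin{equation}\label{outer}
|\Pi(s,n)-u(y(n))|\le Cn^{-\epsilon}\qquad\text{for all }s>0 .
\end{equation}

Equation~\eqref{lyap} also settles the long-time tail by a standard argument. \emph{For $m\ge k$ there are $A_m,\gamma>0$ such that $\mathcal P_m(T)\simeq A_me^{-\gamma T}$ as $T\to\infty$.}

Suppose first that there are no negative jumps. Then $\mathcal T$ is the first holding time, of rate $W(m)$, plus an independent remainder. The remainder is stochastically dominated by a sum of independent exponential variables with rates $W(n)$, $n>m$. It therefore has a finite exponential moment of order $W(m)<W(m+1)$, and the claim follows with $\gamma=W(m)$.

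With negative jumps, consider the states that are accessible from $m$ and allow blowup. They form one communicating class. Indeed, each leads to arbitrarily large states, from which $m$ can be reached by making positive jumps first and negative jumps afterwards. Let $P_t$ be the transition semigroup on this class, killed on exit or blowup, acting on functions that vanish at infinity. It is strongly continuous, because each state can be entered from only finitely many others. It is compact and has norm less than $1$, because $P_t1(n)<1$ and $P_t1(n)\to0$ as $n\to\infty$. Since also $P_t(m,m)\ge e^{-W(m)t}$, its exponential decay rate $\gamma$ is positive and finite.

For an irreducible positive compact semigroup, the Perron--Frobenius theorem \cite{Ar} states that $e^{\gamma t}P_t$ converges in norm to a strictly positive operator of rank one. Hence $e^{\gamma t}\,\mathbb P_n(t<\mathcal T<\infty)$ has a positive limit at each state of the class. By the backward equation, $\mathcal P_m(t)$ is a finite linear combination of these probabilities. So $e^{\gamma t}\mathcal P_m(t)$ converges, and integration over $t$ shows that the limit is positive.

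\subsection{Matching with error control}\label{match}

As in Ref.~\cite{DAM}, and in earlier work on metastable populations \cite{KS,AM}, we will match a WKB function to the solution of a simplified recursion. Factorize
\[
w_r(x)=c_r\prod_{i=1}^{k_r}(x+\rho_i),\qquad \omega=c_rr^{k_r},
\]
where the $\rho_i$ may be complex. The recursion and its solution are
\begin{equation}\label{f}
f(n)=w_r(n)f(n+r),\qquad f(n)=\frac{\omega^{-n/r}}{\prod_i\Gamma[(n+\rho_i)/r]} .
\end{equation}
Note that $f(n)>0$ at every integer $n\ge0$ with $w_r(n)>0$.

Let $\mu(x,p)$ be the mean of $j$ with weights proportional to $w_j(x)e^{jp}$. Then $\mu(x,0)=F/W$, and $\partial_p\mu$ is the variance of $j$. In the balanced case at least two of the $a_j$ are positive, so this variance is bounded below for $p\le1$. Consequently, for $x\ge x_0$ and $p\ge0$,
\begin{equation}\label{mu}
\mu\ge c\quad\text{(drift)},\qquad \mu\ge c\,[x^{-1}+\min(p,1)]\quad\text{(balanced)}.
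\end{equation}

\emph{Matching lemma.} Let $\phi_s(n)>0$ be defined for $s\ge1$ and all large $n$, with the following properties.
\begin{enumerate}
\item[(i)] Uniformly in $s$, $|L\phi_s/\phi_s-s|\le CG/n^2$, and $\phi_s(n+j)/\phi_s(n)=e^{j\hat p}[1+O(1/n)]$ for some $\hat p(n,s)\ge0$. In the balanced case, $n\hat p\ge c\min(n,y)$ whenever $y\ge1$.
\item[(ii)] In the drift case, $\phi_s(\infty)=1$. In the balanced case, $\phi_s(n)\to U(Y)$ when $s\to\infty$ and $y(n)\to Y$, where $U(Y)\simeq u(Y)$ as $Y\to\infty$.
\item[(iii)] At fixed $n$, $\phi_s(n)\simeq Z(s)s^{n/r}f_*(n)$ as $s\to\infty$, where $f_*(n)\simeq f(n)$ as $n\to\infty$.
\end{enumerate}
Then, for each $m$ with $w_r(m)>0$,
\begin{equation}\label{lemma}
\Pi(s,m)\simeq Z(s)\,s^{m/r}f(m),\qquad s\to\infty .
\end{equation}

\emph{Proof.} Let $R=\Pi/\phi_s$ and fix a large integer $M$. In the drift case put $\Omega=\{n\ge M\}$. Its upper boundary is $n=\infty$, where $R=1$. In the balanced case fix $Y\ge M$ and put $\Omega=\{n\ge M:y(n)\ge Y\}$. Its upper boundary consists of the next $r$ integers.

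Let $\delta$ be the maximum of $|R-1|$ on the upper boundary. In the drift case $\delta=0$. In the balanced case Eq.~\eqref{outer} and (ii) give $\delta\to|u(Y)/U(Y)-1|$ as $s\to\infty$. Let $\Lambda<\infty$ be the supremum of $R$ over $\Omega$ and its upper boundary. From now on $s$ is large, depending on $M$ and $Y$.

We first bound $\Pi$ below $M$. Put $z=[s/2W(M)]^{1/r}\ge1$ and $\Pi_*=\max_{n<M+r}z^{-n}\Pi(s,n)$. For $n<M$, Eq.~\eqref{back} gives
\[
z^{-n}\Pi(s,n)\le W(M)z^r\,\Pi_*/s=\Pi_*/2 .
\]
The maximum is therefore attained in $[M,M+r)$, and (iii) implies
\begin{equation}\label{inner}
\Pi(s,n)\le C_M\Lambda\,Z(s)s^{n/r},\qquad n<M,
\end{equation}
with a constant $C_M$ that may depend on $M$.

Next, let $\tilde L$ be the generator with rates $\tilde w_j=w_j\,\phi_s(n+j)/\phi_s(n)$, with the jumps to states below $M$ deleted. Dividing Eq.~\eqref{back} by $\phi_s(n)$, we obtain
\[
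\tilde LR(n)=\Big(G-\sum_j\tilde w_j\Big)R(n)+\sum_{j:\,n+j<M}\Big[\tilde w_jR(n)-\frac{w_j\Pi(s,n+j)}{\phi_s(n)}\Big].
\]
By (i), the first term is at most $C\Lambda G/n^2$ in modulus. The last sum occurs only for $n<M+k$. By (iii) and Eq.~\eqref{inner} it is $O(C_M\Lambda)$, which is less than $\Lambda G/n^2$ for large $s$. Thus
\begin{equation}\label{LR}
|\tilde LR|\le C\Lambda G/n^2\qquad\text{on }\Omega .
\end{equation}

We compare $R$ with the barrier
\[
\psi=\frac1n\quad\text{(drift)},\qquad \psi=\frac1n+\frac2Y-\frac1{y(n)}\quad\text{(balanced)}.
\]
It is decreasing and lies in $[0,3/M]$ on $\Omega$ and its upper boundary. Also $\psi(n+j)-\psi(n)=\psi'(n)[j+O(1/n)]$. Deleting negative jumps only lowers $\tilde L\psi$, so (i) gives
\[
\tilde L\psi\le-cG\,|\psi'|\,[\mu(n,\hat p)-C/n],
\]
provided the bracket is positive. In the drift case the bracket exceeds $c$ for large $M$, and $|\psi'|=n^{-2}$. In the balanced case $n\mu\ge c\min(n,y)\ge cM$ by Eq.~\eqref{mu}. The bracket then exceeds $c\min(n,y)/n$, while $|\psi'|\ge c/[n\min(n,y)]$. In both cases $\tilde L\psi\le-cG/n^2$.

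By Eq.~\eqref{LR}, for a large enough $C$ the two functions $\pm(R-1)-C\Lambda\psi$ have strictly positive images under $\tilde L$. They cannot attain their maxima in $\Omega$, and so
\begin{equation}\label{Rbound}
|R-1|\le\delta+C\Lambda\psi\qquad\text{on }\Omega .
\end{equation}
Choose $M\ge6C$. Then Eq.~\eqref{Rbound} implies $\Lambda\le2(1+\delta)$. Sending $s\to\infty$ and then $Y\to\infty$, we find $\limsup_{s\to\infty}|R(n)-1|\le C/n$ for each $n\ge M$.

Finally, put $Q_s(n)=\Pi(s,n)/[Z(s)s^{n/r}]$. We have shown that it stays bounded as $s\to\infty$ for every $n\ge0$. Equation~\eqref{back} therefore reduces to $Q_s(n)=w_r(n)Q_s(n+r)+o(1)$. In view of Eq.~\eqref{f},
\[
\frac{Q_s(m)}{f(m)}=\frac{Q_s(m+Jr)}{f(m+Jr)}+o(1)
\]
for each fixed $J$. Letting $s\to\infty$ and then $J\to\infty$ proves Eq.~\eqref{lemma}. $\square$

\subsection{Short-time tail}\label{short}

We now construct a function that meets the three conditions. Introduce the Hamiltonian
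\begin{equation}\label{H}
H(x,p)=\sum_jw_j(x)(e^{jp}-1)=pF(x)+\sum_jw_j(x)(e^{jp}-1-jp).
\end{equation}
For $x\ge x_0$ let $p(x,s)$ be the positive root of $H=s$. With subscripts denoting partial derivatives, set
\begin{equation}\label{phi}
\alpha=-\frac{p_xH_{pp}}{2H_p}=\frac{H_xH_{pp}}{2H_p^2},\qquad
\phi_s(n)=\mathcal K\exp\Big[-\int_n^\infty(p+\alpha)\,dx\Big],
\end{equation}
where
\begin{equation}\label{K}
\mathcal K=1\quad\text{(drift)},\qquad
\mathcal K=\frac{\sqrt{2\pi}}{\Gamma(\nu)}\Big(\frac{\beta}{k-2}\Big)^{\nu-1/2}e^{-\beta/(k-2)}\quad\text{(balanced)}.
\end{equation}

\emph{Uniform estimates.} Let $q=\min(p,1)$. Each term in the second form of Eq.~\eqref{H} is a positive polynomial in $x$ times a positive function of $p$. Estimating term by term, we get
\[
|\partial_x^a\partial_p^bH|\le Cx^{-a}q^{-b}H,\qquad H\ge cx^kh(p).
\]
Moreover $H_p\ge cH/q$. This follows from convexity for $p\le1$, and from $H_p=\mu(H+W)$ and Eq.~\eqref{mu} for $p\ge1$. Implicit differentiation of $H=s$ now gives, to any fixed order,
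\begin{equation}\label{est}
|\partial_x^a\partial_s^bp|\le Cq\,x^{-a}s^{-b}\quad(a+b\ge1),\qquad
|\partial_x^a\partial_s^b\alpha|\le Cx^{-1-a}s^{-b},\qquad p\le h^{-1}(Cs/x^k).
\end{equation}
Equation~\eqref{mu} also gives $|H_{pp}|+|H_{ppp}|\le CxH_p$. Since $p\le s/F$ and $\deg F\ge2$, it follows that $|\alpha|+|s\alpha_s|\le Cq\le Cs/x^2$. The integrals
\begin{equation}\label{S}
S_0(s)=\int_{x_0}^\infty p\,dx,\qquad S_1(s)=\int_{x_0}^\infty\alpha\,dx
\end{equation}
thus converge. Splitting the second at $x=s$ shows that $S_1$ and $sS_1'$ are $O(\ln s)$.

For $x=s^{1/k}\xi$, the ratio $H/s$ tends to $\xi^kh(p)$ together with its $p$-derivatives. Also $\int_0^\infty h^{-1}(a\xi^{-k})\,d\xi=Ia^{1/k}$. Dominated convergence, justified by Eq.~\eqref{est}, yields
\begin{equation}\label{Sder}
S_0\simeq Is^{1/k},\qquad S_0'\simeq\frac Ik\,s^{1/k-1},\qquad S_0''\simeq-\frac{k-1}{k^2}\,Is^{1/k-2}.
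\end{equation}

\emph{Condition (i).} By Eq.~\eqref{est},
\begin{equation}\label{taylor}
\phi_s(n+j)/\phi_s(n)=e^{jp}\big[1+\tfrac12j^2p_x+j\alpha+O(n^{-2})\big].
\end{equation}
Hence $L\phi_s/\phi_s=H+\frac12p_xH_{pp}+\alpha H_p+O(G/n^2)=s+O(G/n^2)$. In the balanced case put $P=xp$. For $p\le1$ the equation $H=s$ implies $y^2\le C(P+P^2)$, so $P\ge cy$ when $y\ge1$. For $p\ge1$ we have $P\ge x$.

\emph{Condition (ii).} Only the balanced case needs an argument. Let $s\to\infty$ with $y(n)\to Y$. For $x\ge n$ we have $P\le sx/F\le Cy(x)^2$, so $p\to0$ uniformly. The quantities $H$, $H_x$, $H_p$ and $H_{pp}$ then agree, up to uniform factors $1+o(1)$, with those of the Hamiltonian $Dx^k(p^2+\beta p/x)$. The same holds for $p$ and $\alpha$, which are positive here, and hence for their integrals.

For the quadratic Hamiltonian, $P(P+\beta)=(k-2)^2y^2/4$. Using $P$ as the integration variable in Eq.~\eqref{phi}, we find
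\[
U=\mathcal K\,e^{-2P/(k-2)}(1+P/\beta)^{\nu}(1+2P/\beta)^{-1/2},
\]
with $P$ taken at $y=Y$. At large $Y$, $2P=(k-2)Y-\beta+o(1)$. Comparison with Eq.~\eqref{ularge} shows that $U\simeq u$ for the value \eqref{K} of $\mathcal K$.

\emph{Condition (iii).} On bounded intervals of $x$ the term $w_re^{rp}$ dominates $H$ as $s\to\infty$. Thus $p=r^{-1}\ln(s/w_r)+o(1)$ and $\alpha\to w_r'/2w_r$. Integrating from $x_0$ to $n$ gives (iii). Here $f_*$ is obtained from $f$ by replacing $\Gamma(z)$ with its Stirling approximation $\Gamma_*(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z}$, taken on the principal branch.

The lemma now applies. For $w_r(m)>0$ it gives
\begin{equation}\label{Pimain}
\Pi(s,m)\simeq\mathcal K\Big(\frac s\omega\Big)^{(m-x_0)/r}\,
\prod_{i=1}^{k_r}\frac{\Gamma_*[(x_0+\rho_i)/r]}{\Gamma[(m+\rho_i)/r]}\;e^{-S_0(s)-S_1(s)} .
\end{equation}

\emph{Inversion.} An asymptotic on the real $s$ axis does not by itself determine that of the density. We use exponential tilting \cite{Dan} and prove a local limit theorem. Weight the trajectories by $e^{-s\mathcal T}/\Pi(s,m)$, and put $\sigma^2=|S_0''(s)|$ and $V=[\mathcal T-S_0'(s)]/\sigma$. Note that $(\sigma s)^2$ is of order $s^{1/k}$. Equations~\eqref{Sder} and \eqref{Pimain}, with $sS_1'=O(\ln s)$, give for each real $t$ the tilted average
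\[
\langle e^{-tV}\rangle=e^{tS_0'(s)/\sigma}\,\frac{\Pi(s+t/\sigma,m)}{\Pi(s,m)}\to e^{t^2/2}.
\]
So $V$ tends in distribution to a standard Gaussian variable.

Given the sequence of visited states $n_0,n_1,\dots$, the holding times are independent, and the conditional transform of $\mathcal T$ is $\prod_aW(n_a)/[W(n_a)+s]$. Every exploding sequence makes at least $cs^{1/k}$ visits to states below $s^{1/k}$, where $W\le Cs$. Replacing $s$ by $s+it/\sigma$ multiplies the modulus of each corresponding factor by at most $[1+ct^2/(\sigma s)^2]^{-1/2}$. It does not increase the moduli of the others. Averaging over the sequences and using Bernoulli's inequality, we obtain
\[
|\langle e^{-itV}\rangle|\le(1+ct^2s^{-1/k})^{-cs^{1/k}}\le\frac{C}{1+t^2}.
\]
By Fourier inversion and dominated convergence, $V$ has a continuous density whose value at $0$ tends to $(2\pi)^{-1/2}$. Removing the tilt, we arrive at our main result:
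\begin{equation}\label{main}
\boxed{\ \mathcal P_m(T)\simeq\frac{e^{sT}\,\Pi(s,m)}{\sqrt{2\pi|S_0''(s)|}},\qquad S_0'(s)=T,\qquad T\to0,\ }
\end{equation}
with $\Pi$ given by Eq.~\eqref{Pimain}.

The inversion used only two facts about $S_0$: Eq.~\eqref{Sder}, and that $\Pi e^{S_0}$ changes by a factor $1+o(1)$ when $s$ changes by $O(1/\sigma)$. We may therefore replace $S_0$ in Eq.~\eqref{main} by any function with these properties.

This remark also covers the initial states with $w_r(m)=0$, all of which lie below $k$. On them Eq.~\eqref{back} is a finite linear system. It expresses $\Pi(s,m)$ through finitely many values \eqref{Pimain}, with coefficients that are nonnegative rational functions of $s$. If blowup from $m$ is possible, only the constant and the power of $s$ in Eq.~\eqref{Pimain} change, and Eq.~\eqref{main} remains valid.

\subsection{Power-law prefactor}

Suppose that $r=\ell$, and put $\varrho=\sum_i\rho_i=b_r/a_r$. Let $p_0(x)$ solve $x^kh(p_0)=s$. Let $\Psi$ be the primitive of $g/h$ normalized by $\Psi(0)=0$ in the drift case, and by $\Psi(p)-\beta\ln p\to0$ as $p\to0$ in the balanced case. The limit $\Psi_\infty=\lim_{p\to\infty}[\Psi(p)-\varrho p]$ exists. We apply the lemma to the more explicit function
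\begin{equation}\label{phi0}
\phi_s(n)=\frac{C_0}{\sqrt{h'(p_0)}}\exp\Big[\frac{\Psi(p_0)}k-\int_n^\infty p_0\,dx\Big],
\end{equation}
where
\begin{equation}\label{C0}
C_0=\sqrt v\quad\text{(drift)},\qquad
C_0=\frac{\sqrt{2\pi D}}{\Gamma(\nu)}\Big[\frac{(s/D)^{1/k}}{k-2}\Big]^{\nu-1/2}\quad\text{(balanced)}.
\end{equation}
Its logarithmic derivative is $p_0+\alpha_0$, with
\[
xp_0'=-\frac{kh}{h'},\qquad x\alpha_0=\frac{khh''}{2h'^2}-\frac g{h'} .
\]
Because $r=\ell$, both right-hand sides are smooth and bounded functions of $p_0\in[0,\infty)$, with bounded derivatives. So Eq.~\eqref{taylor} holds with $p_0$ and $\alpha_0$, and
\[
L\phi_s/\phi_s=n^k\big(h+\tfrac12p_0'h''+\alpha_0h'\big)+n^{k-1}g+O(n^{k-2}e^{rp_0})=s+O(G/n^2).
\]
The lower bound on $np_0$ follows as before, which proves (i).

Condition (ii) is immediate in the drift case. In the balanced case, at fixed $y$ we have $p_0\to0$, $h'\simeq2Dp_0$, $\int_n^\infty p_0\,dx\to y$, and
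\[
p_0^{\beta/k-1/2}\simeq\big[\tfrac12(k-2)\,y\,(s/D)^{-1/k}\big]^{\nu-1/2}.
\]
Hence $U$ equals the right-hand side of Eq.~\eqref{ularge}.

At fixed $n$ we have $e^{rp_0}\simeq s/(a_rn^k)$, $h'\simeq rs/n^k$, and
\[
\int_n^\infty p_0\,dx=Is^{1/k}-\frac nr\ln\frac{s}{a_rn^k}-\frac{kn}r+o(1).
\]
Stirling's formula gives $f(n)\simeq(2\pi r)^{-k/2}r^{\varrho/r}a_r^{-n/r}n^{k/2-(kn+\varrho)/r}e^{kn/r}$. Thus (iii) holds with
\[
Z(s)=C_0\,(rs)^{-1/2}(2\pi r)^{k/2}e^{\Psi_\infty/k}(s/\omega)^{\varrho/kr}e^{-Is^{1/k}} .
\]
We can now use $Is^{1/k}$ in place of $S_0$ in Eq.~\eqref{main}. The saddle point is $s=N^k$, and for $w_r(m)>0$
\begin{equation}\label{closed}
\mathcal P_m(T)\simeq\frac{k\,C_0\,e^{\Psi_\infty/k}\,(2\pi rN)^{(k-1)/2}}{\sqrt{(k-1)I}\ \prod_{i=1}^k\Gamma[(m+\rho_i)/r]}
\left(\frac{N}{r\,a_r^{1/k}}\right)^{(km+\varrho)/r}e^{-(1-1/k)IN},
\end{equation}
where $C_0$ is evaluated at $s=N^k$.

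As a first example, take $2A\to3A$, $2A\to A$, $A\to2A$ and $A\to0$, with rate constants $1$, $\varkappa<1$, $\lambda$ and $\eta$. Here $v=(1-\varkappa)/2$, the $\rho_i$ are $0$ and $2\lambda-1$, and $e^{\Psi_\infty/2}=(1-\varkappa)^{\eta/\varkappa-\lambda}$. Also $I=2\sqrt2\,\mathsf K$, where $\mathsf K=\int_0^{\pi/2}(1-\varkappa\sin^2t)^{-1/2}dt$. Therefore
\begin{equation}
\mathcal P_m(T)\simeq\sqrt{\frac{2\pi}T}\;\frac{(1-\varkappa)^{1/2-\lambda+\eta/\varkappa}}{\Gamma(m)\Gamma(m+2\lambda-1)}
\Big(\frac{2\mathsf K}T\Big)^{2m+2\lambda-1}e^{-2\mathsf K^2/T}.
\end{equation}
For $m=2$, $\lambda=\eta=0$ and $\varkappa\to0$ this is exactly Eq.~\eqref{known}.

A balanced example consists of $3A\to4A$ and $3A\to2A$ with unit rate constants, and $2A\to3A$ with rate constant $\lambda>1/3$. Now $D=1/6$, $\nu=3\lambda-1$, $\varrho=3\lambda-3$ and $I=6^{1/3}\Gamma(1/3)^2/\Gamma(2/3)$. For $m\ge2$, Eq.~\eqref{closed} is a constant times
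\begin{equation}\label{balex}
T^{7/4-3m/2-3\lambda}\exp\big[-2(I/3)^{3/2}\,T^{-1/2}\big].
\end{equation}

\subsection{Anomalous prefactor}

Now let $r>\ell$, and define
\begin{equation}
\theta_j=\frac{j-\ell}{kj-\ell k_j}\quad(j>\ell),\qquad\theta=\max_{j>\ell}\theta_j .
\end{equation}
Since $k_j<k$ for $j>\ell$, we have $0<\theta<1/k$. We compare $p$ with $p_0$ on the scale $x=s^\theta\xi$, writing $e^p=s^{(1-k\theta)/\ell}\zeta$.

In these variables every term of $H/s$ carries a nonpositive power of $s$. The terms that survive as $s\to\infty$ are the leading ones with $j=\ell$ or $\theta_j=\theta$. At fixed $\xi$, therefore, $\zeta$ tends to the positive root $\zeta_*$ of
\begin{equation}\label{zeta}
a_\ell\,\xi^k\zeta_*^\ell+\sum_{j:\,\theta_j=\theta}c_j\,\xi^{k_j}\zeta_*^j=1,
\end{equation}
and $p_0-p\to-\ell^{-1}\ln(a_\ell\xi^k\zeta_*^\ell)>0$.

To integrate this limit we need a majorant. For $\xi\le1$, the inequalities $cx^kh(p)\le s\le\sum_{j>0}w_je^{jp}$ give $c\le\zeta\le C\xi^{-k/\ell}$. The same bounds hold for $p_0$, so $|p_0-p|\le C(1+|\ln\xi|)$.

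For $\xi\ge1$, note that $h'(p)$ is bounded above and below by multiples of $e^{\ell p}$ in the drift case, and of $qe^{\ell p}$ in the balanced case. The equation $H=s$ can thus be written as
\[
h(p_0)-h(p)=h'(p)\,[\Theta+O(1/x)],\qquad0\le\Theta\le C\sum_{j>\ell}x^{k_j-k}e^{(j-\ell)p}.
\]
If $p\le p_0$, convexity gives $p_0-p\le\Theta+C/x$. If $p>p_0$, then $h(p)-h(p_0)\ge ch'(p)\min(p-p_0,1)$, so $p-p_0\le C/x$. Using $e^{\ell p_0}\le C(1+s/x^k)$, we obtain in either case
\[
|p_0-p|\le\frac Cx+C\sum_{j>\ell}\xi^{-(kj-\ell k_j)/\ell}.
\]
The sum is integrable over $\xi\ge1$. The term $C/x$ contributes $O(\ln s)$ up to $x=s$, and beyond that point the integrals of $p$ and $p_0$ are bounded. Finally, $\int_0^\infty p_0\,dx=Is^{1/k}$, and the interval $(0,x_0)$ contributes $O(\ln s)$ to this integral. Dominated convergence yields
\begin{equation}\label{B}
S_0=Is^{1/k}-[B+o(1)]\,s^\theta,\qquad B=-\frac1\ell\int_0^\infty\ln(a_\ell\xi^k\zeta_*^\ell)\,d\xi>0 .
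\end{equation}

The function $S_0$ is concave, so Eq.~\eqref{main} gives $\ln\mathcal P_m=\min_s(sT-S_0)+O(\ln N)$. By Eq.~\eqref{Sder} the minimizer is $s\simeq N^k$. We insert Eq.~\eqref{B} at $s=N^k$ for an upper bound, and at the minimizer for a lower bound. The result is
\begin{equation}\label{anom}
\ln\mathcal P_m(T)=-\Big(1-\frac1k\Big)IN+[B+o(1)]\,N^{k\theta}.
\end{equation}
Together with Eq.~\eqref{closed}, this proves that \emph{the prefactor is asymptotically a power of $T$ if and only if $r=\ell$}.

Equation~\eqref{main} also contains all the remaining terms. We extract them for $2A\to3A$ with unit rate constant and $A\to3A$ with rate constant $\lambda>0$. Here $\theta=1/3$. Taking the second term of Eq.~\eqref{zeta} as the integration variable in Eq.~\eqref{B} gives
\[
B=(4\lambda)^{1/3}\,\Gamma(2/3)^2/\Gamma(4/3).
\]
Put $z=e^p$, $d=\lambda z+\lambda-\frac12$ and $l=\ln(s/2\lambda^2)$. The equation $H=s$ reads $x(x+2d)(z-1)=2s$, so
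\[
x=\sqrt{\frac{2s}{z-1}}-d\,\chi\Big(d\sqrt{\frac{z-1}{2s}}\Big),\qquad\chi(w)=1-\frac{\sqrt{1+w^2}-1}w .
\]
Let $\bar p=p(x_0)=\frac12\ln(s/\lambda x_0)+o(1)$. We have $S_0=\int_0^{\bar p}(x-x_0)\,dp$ and $\int_{\bar p}^\infty x\,dp\to x_0/2$. Therefore
\[
S_0=\pi\sqrt{2s}-\int_1^\infty\Big(\lambda+\frac{\lambda-1/2}z\Big)\chi\,dz-x_0\Big(\bar p+\frac12\Big)+o(1).
\]
Substitute $z-1=z_*t$, with $z_*=(2s/\lambda^2)^{1/3}$. The argument of $\chi$ becomes $t^{3/2}+(4\lambda-1)t^{1/2}/(2\lambda z_*)$. We have $\chi(0)=1$, $\chi(\infty)=0$, $|\chi'|\le C/(1+w^2)$ and $-\int_0^\infty\chi'(w)\ln w\,dw=1-\ln2$. By dominated convergence,
\[
\lambda\int_1^\infty\chi\,dz=Bs^{1/3}-\frac{4\lambda-1}3+o(1),\qquad\int_1^\infty\chi\,\frac{dz}z=\frac{l+2}3+o(1).
\]

Next, $S_1=\frac12\int_0^{\bar p}(1+\varpi)\,dp$, where $\varpi=4\lambda z/(x-1+4\lambda z)$. As a function of $p-l/3$, $\varpi$ differs from a unit step by at most $Ce^{-|p-l/3|}$. It converges to the solution of
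\[
3p-l=\ln\frac{\varpi^2}{2(1-\varpi)(2-\varpi)} .
\]
The integral of the right-hand side over $0<\varpi<1$ is $-3\ln2$. Hence $S_1=\bar p-l/6+\frac12\ln2+o(1)$.

The arbitrary point $x_0$ cancels from Eq.~\eqref{Pimain}, as it must. For $m\ge1$ we are left with
\[
\Pi(s,m)\simeq\frac{\sqrt\pi}{\Gamma(m/2)}\Big(\frac s{2\lambda}\Big)^{(m-1)/2}\Big(\frac s{2\lambda^2}\Big)^{\lambda/3}e^{-\pi\sqrt{2s}+Bs^{1/3}-2\lambda/3}.
\]
We use $\pi\sqrt{2s}-Bs^{1/3}$ in place of $S_0$ in Eq.~\eqref{main}, and expand the exponent about $\sqrt s=N=\pi/(\sqrt2\,T)$. Terms beyond the third order in $B$ are $O(N^{-1/3})$, so
\begin{align}
\mathcal P_m(T)\simeq{}&\frac{2^{1/4}\,N^{m+1/2+2\lambda/3}}{\sqrt\pi\,\Gamma(m/2)\,(2\lambda)^{(m-1)/2}(2\lambda^2)^{\lambda/3}}\nonumber\\
&\times\exp\Big[-\frac{\pi^2}{2T}+BN^{2/3}-\frac{\sqrt2\,B^2}{9\pi}N^{1/3}-\frac{2B^3}{81\pi^2}-\frac{2\lambda}3\Big].\label{twins}
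\end{align}

\subsection{Optimal trajectory}

We return to a general network. For $\xi>0$ let $\tau_\xi$ be the first time at which $n(t)\ge N\xi$, and let $p_\xi=h^{-1}(\xi^{-k})$. Put $s=N^k$, so that $sT=IN/k$.

In the balanced case $y(N\xi)$ is of order $N$. In both cases, therefore, the states $n=N\xi+O(1)$ belong to the set $\Omega$ of Sec.~\ref{match} when $T$ is small. Equations~\eqref{Rbound}, \eqref{phi} and \eqref{est} give, for fixed $a>0$,
\[
\ln\Pi(as,n)=-N\Sigma_\xi(a)+o(N),\qquad\Sigma_\xi(a)=\int_\xi^\infty h^{-1}(ax^{-k})\,dx .
\]
By Eq.~\eqref{Pimain}, the same holds for $n=m$ with $\xi=0$.

Tilt the process by $e^{-s\mathcal T}$ as before. By the strong Markov property, the tilted average of $e^{-(a-1)s(\mathcal T-\tau_\xi)}$, given $n(\tau_\xi)=n$, is $\Pi(as,n)/\Pi(s,n)$. Apply Chernoff's bound with $a$ slightly above and slightly below $1$. Outside an event of tilted probability $e^{-cN}$, the variable $s(\mathcal T-\tau_\xi)/N$ lies within any prescribed distance of
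\[
\Sigma_\xi'(1)=\frac1k\int_0^{p_\xi}h^{-1/k}dp .
\]
In the same sense $s\mathcal T/N$ is close to $I/k$.

For any event $\mathcal B$, the probability $\mathbb P_m(\mathcal B,\mathcal T\le T)$ is at most $e^{sT}\Pi(s,m)$ times the tilted probability of $\mathcal B$. Integrating Eq.~\eqref{main} gives $\mathbb P_m(\mathcal T\le T)=e^{sT+o(N)}\Pi(s,m)$. Consequently, for all $\xi,\varepsilon>0$ there is $c>0$ such that, at small $T$,
\begin{equation}\label{path}
\mathbb P_m\left(\Big|\frac{\tau_\xi}T-\frac1I\int_{p_\xi}^\infty\frac{dp}{h^{1/k}}\Big|>\varepsilon\ \Bigg|\ \mathcal T\le T\right)\le e^{-cN}.
\end{equation}
The passage times of a fast blowup thus follow the curve $n=Nh(p)^{-1/k}$, $t=(T/I)\int_p^\infty h^{-1/k}$. For $2A\to3A$ this curve is $n=(\pi/T)\tan(\pi t/2T)$, the trajectory predicted in Ref.~\cite{M}.

\section{Discussion}\label{disc}

We have obtained the short-time tail of the blowup time, with its prefactor, for all the networks \eqref{cases}. The idea of matching in Laplace space comes from Ref.~\cite{DAM}. The maximum principle of Sec.~\ref{match} and the local limit theorem of Sec.~\ref{short} turn it into a proof that requires no exact solution. Two features of the general answer are absent from the models of Refs.~\cite{M,DAM}.

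The first is the anomalous prefactor. In the extinction model of Ref.~\cite{DAM}, a lower-order reaction changes only the power-law prefactor. Equation~\eqref{anom} shows that this fails whenever a lower-order reaction makes a larger jump than all the reactions of order $k$. Conditioning on a fast blowup enhances the jump $j$ by a factor $e^{jp}$, and $p$ is large while the population is small. Large jumps therefore matter up to $n\sim N^{k\theta}$, however small their rate constants are. In particular, the limits $\lambda\to0$ and $T\to0$ do not commute in the model of Eq.~\eqref{twins}.

The second is the balanced case, where the WKB approximation breaks down at very large $n$ as well as at small $n$. The network of Eq.~\eqref{balex} has the same mean-field equation as $2A\to3A$, yet $-\ln\mathcal P$ grows like $T^{-1/2}$ instead of $T^{-1}$. For balanced chains with jumps $\pm1$, $I$ is proportional to $\int_0^1(1-t^k)^{-2/k}dt$. This integral appears in Valent's conjectures on the order and type of the entire functions associated with such chains, proved in Refs.~\cite{Rom,Boch}. Those results concern the leading exponential growth. Finer asymptotics are available for the orthogonal polynomials of special birth--death chains \cite{DIW}.

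Our formulas hold at fixed rate constants and fixed $m$, and we have not estimated how fast the relative error vanishes. The distribution at intermediate times and networks with several species remain outside the present analysis.

\end{document}
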